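\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\iv}[2]{[\![#1,#2]\!]}
\DeclareMathOperator{\avg}{avg}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theirthm}{Theorem}
\renewcommand{\thetheirthm}{\Alph{theirthm}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of full-path localization for directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

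\begin{abstract}
A theorem of Bates says that a directed polymer in a Gaussian environment, at low
temperature, typically has positive overlap with one of boundedly many paths,
simultaneously on all time intervals of macroscopic length. The original proof
rests on the localization theorem of Bates and Chatterjee. We give a short proof
whose only inputs are the existence of the free energy and Gaussian concentration.
Its main step is a single shift of the environment along the sampled path. The
argument does not require the free energy to be differentiable, and it yields
explicit constants.
\end{abstract}

\maketitle

\section{Introduction}

A directed polymer is a random walk that is rewarded for visiting favorable sites
of a random space-time environment. The model originates in work of Huse and Henley
\cite{HH} and of Imbrie and Spencer \cite{IS}, and the book of Comets \cite{Comets}
gives a general account. When the temperature is low, the walk is drawn to a few
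advantageous routes, and independent samples in the same environment can spend a
positive fraction of their time together. Bates \cite{Bates} proved that, for
Gaussian disorder, this localization is present in every macroscopic portion of the
path.

The purpose of this note is to give an elementary proof of that theorem, stated in
Section~\ref{sec:result}. No earlier localization result is used. Instead we ask
what happens to the Gibbs weight of a path when the environment is raised slightly
along that very path. If the path rarely meets an independent sample, its weight is
multiplied by a large factor. At low temperature this factor exceeds the Gaussian
cost of the modification, and so such paths cannot carry much mass.

\subsection{The model: directed polymers in Gaussian environment}

Fix $d\geq1$; constants may depend on $d$ unless called absolute. Write
$\iv{a}{b}=\{a,a+1,\dots,b\}$, and call such a set an \emph{interval}. Let
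$\Sigma_N$ be the finite set of nearest-neighbor paths
$\sigma=(\sigma_0,\dots,\sigma_N)$ in $\Z^d$ with $\sigma_0=0$. We use $P$ and $E$
for the law of simple random walk and its expectation. The \emph{environment}
$g=(g(i,x))_{i\geq1,\,x\in\Z^d}$ consists of independent standard normal variables,
with law $\P$ and expectation $\E$. For a nonempty interval $I\subset\iv{1}{N}$,
the \emph{energy} and the \emph{overlap} on $I$ are
\[
H_I(\sigma)\coloneqq\sum_{i\in I}g(i,\sigma_i),\qquad
R_I(\sigma,\tau)\coloneqq\frac1{|I|}\sum_{i\in I}\one_{\{\sigma_i=\tau_i\}}.
\]
With $H_N\coloneqq H_{\iv{1}{N}}$, the \emph{polymer measure} at inverse
temperature $\beta$ is
\[
\mu_{N,\beta}(\sigma)\coloneqq\frac{\e^{\beta H_N(\sigma)}P(\sigma)}{Z_N(\beta)},
\quad\sigma\in\Sigma_N,\qquad\text{where}\quad
Z_N(\beta)\coloneqq E\big(\e^{\beta H_N(\sigma)}\big).
\]
We abbreviate $\mu=\mu_{N,\beta}$ and
$\langle f\rangle=\sum_\sigma f(\sigma)\mu(\sigma)$, and we set $Z_0(\beta)=1$.
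The following standard facts are the only results that we import.

\begin{theirthm}[{\cite{CH}; see also \cite[Ch.~2]{Comets}}]\label{thm:A}
For each $\gamma\geq0$, the \emph{free energy}
\begin{equation}\label{eq:limit}
p(\gamma)\coloneqq\lim_{m\to\infty}\frac{\E\log Z_m(\gamma)}{m}
\end{equation}
exists and is finite. For all $\gamma>0$, $m\geq1$ and $v>0$,
\begin{equation}\label{eq:conc}
\P\big(|\log Z_m(\gamma)-\E\log Z_m(\gamma)|\geq v\big)
\leq2\exp\Big(-\frac{v^2}{2\gamma^2m}\Big).
\end{equation}
\end{theirthm}

Here \eqref{eq:limit} comes from superadditivity, and \eqref{eq:conc} is Gaussian
concentration for a $\gamma\sqrt m$-Lipschitz function. The function $p$ is convex
with $p(0)=0$, and $p\geq0$ by Jensen's inequality. It therefore has a right
derivative $p'_+\geq0$. Throughout, we fix $\beta>0$ satisfying the
low-temperature condition
\begin{equation}\label{eq:hyp}
p'_+(\beta)<\beta,\qquad\text{and we set}\qquad
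\theta\coloneqq1-\frac{p'_+(\beta)}{\beta}\in(0,1].
\end{equation}

\subsection{Background}

Where $p$ is differentiable, Gaussian integration by parts identifies
$1-p'(\beta)/\beta$ as the limiting mean overlap of two independent samples; see
\cite[Lem.~7.1]{CH} and \cite[Thm.~6.1]{Comets}, and \cite{CC,CY} for continuous
models. A positive mean does not guarantee localization in most environments.
Chatterjee \cite{Chatterjee} obtained such a guarantee for a class of bounded
disorder laws and large $\beta$. For Gaussian disorder with $p'(\beta)<\beta$,
Bates and Chatterjee \cite{BC} then showed that most of the Gibbs mass lies on
paths having positive overlap, over $\iv{1}{N}$, with one of boundedly many paths.
Their proof applies to general Gaussian systems. It is a long one, involving an
Ornstein--Uhlenbeck flow of the environment and an iterative perturbation argument.

To our knowledge, the only previous proof of the theorem below is that of Bates
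\cite{Bates}. It divides time into blocks and applies the theorem of \cite{BC} in
each block, conditionally on the environment outside it. The hypotheses are
verified through a limit theorem for a free energy with time-dependent temperature.
The paths obtained for different blocks are then joined by an inductive
concatenation procedure.

\subsection{Main result}\label{sec:result}

\begin{thm}\label{thm:main}
Assume \eqref{eq:hyp} and let $\eps\in(0,1)$. There are integers $J,N_*$ and a
number $\delta>0$, depending only on $\beta$, $\eps$ and $d$, with the following
property. For each $N\geq N_*$, with $\P$-probability at least $1-\eps$, one can
find $\sigma^1,\dots,\sigma^J\in\Sigma_N$ such that
\[
\mu_{N,\beta}\bigg(\bigcup_{j=1}^J\Big\{\sigma:\ R_I(\sigma,\sigma^j)\geq\delta
\text{ for all intervals $I\subset\iv{1}{N}$ with $|I|\geq\eps N$}\Big\}\bigg)
\geq1-\eps.
\]
Moreover, for an absolute constant $C$, one can take
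\begin{equation}\label{eq:quant}
\max\{J,1/\delta\}\leq\exp\Big(\frac{C}{\theta\eps}\log\frac2\eps\Big).
\end{equation}
\end{thm}

This contains the main theorem of \cite{Bates}, which assumes in addition that $p$
is differentiable at $\beta$ and does not give a bound such as \eqref{eq:quant}.
(Paths in \cite{Bates} are infinite, but only their first $N$ steps matter.) Our
proof also shows that $\sigma^1,\dots,\sigma^J$ need not be constructed, since
independent samples from $\mu$ will do.

\subsection{Outline of proof}

We divide $\iv{1}{N}$ into $L$ blocks and let $Q$ be the product of the overlaps on
these blocks. By the sampling argument of Section~\ref{sec:product}, it is enough
that a typical path have a non-negligible $Q$-overlap, on average, with an
independent sample. In Section~\ref{sec:single}, an application of
Cauchy--Schwarz reduces this to the same statement for one block. This step takes
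the place of concatenation. Section~\ref{sec:energy} shows that the energy per
step in a block is typically at most $p'_+(\beta)+o(1)$. Finally, in
Section~\ref{sec:shift} we raise the environment by $s/n$ along a path $\sigma$, on
a block of length $n$. If $\sigma$ has small average overlap there, its Gibbs
weight gains a factor of order $\e^{\beta s}$, while the Gaussian density loses at
most about $\e^{p'_+(\beta)s}$. Comparing the two gives the one-block statement.
This step takes the place of the theorem of \cite{BC}.

Several ingredients are borrowed. The average overlap of a given path, and the use
of independent samples as distinguished paths, come from \cite{BC}. The division
into blocks comes from \cite{Bates}. So does the idea of changing the temperature
on one block, attributed there to Chatterjee; Section~\ref{sec:energy} is a
one-sided version of the corresponding argument in \cite{Bates}. Tilting the
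environment along or near a path is a familiar device for polymers
\cite{Birkner,Lacoin}, and small perturbations of the weights along a path are used
to study geodesics in \cite{DEP}. The contribution of this note is the pair of
Lemmas~\ref{lem:product} and~\ref{lem:shift}, and the observation that they
suffice.

\section{Reduction to a product of overlaps}\label{sec:product}

For integers $N\geq L\geq1$, partition $\iv{1}{N}$ into the \emph{blocks}
\begin{equation}\label{eq:blocks}
I_\ell\coloneqq\iv{\lfloor(\ell-1)N/L\rfloor+1}{\lfloor\ell N/L\rfloor},
\quad1\leq\ell\leq L,\qquad\text{so that}\quad
\frac N{2L}\leq|I_\ell|\leq\frac{2N}L.
\end{equation}
Define
\[
Q(\sigma,\tau)\coloneqq\prod_{\ell=1}^LR_{I_\ell}(\sigma,\tau)\in[0,1],\qquad
q(\sigma)\coloneqq\sum_\tau Q(\sigma,\tau)\mu(\tau).
\]
We will deduce the theorem from the next statement.

\begin{prop}\label{prop:product}
For every $L\geq1$ and $\eta\in(0,1)$,
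\[
\limsup_{N\to\infty}\E\,\mu\big(q\leq\eta^{2L+1}\big)\leq3L\eta^\theta.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set
\[
L=\Big\lceil\frac4\eps\Big\rceil,\quad
\eta=\Big(\frac{\eps^2}{8L}\Big)^{1/\theta},\quad
\kappa=\frac{\eta^{2L+1}}2,\quad
J=\Big\lceil\frac1\kappa\log\frac2{\eps^2}\Big\rceil,\quad
\delta=\frac\kappa{2L}.
\]
These choices satisfy \eqref{eq:quant}. By Proposition~\ref{prop:product}, there is
$N_*\geq L$ such that $\E\,\mu(q\leq2\kappa)\leq\eps^2/2$ for all $N\geq N_*$.

Given $g$, draw $\sigma^1,\dots,\sigma^J$ independently from $\mu$, and let
\[
U\coloneqq\{\sigma:\ Q(\sigma,\sigma^j)<\kappa\text{ for all $j\leq J$}\}.
\]
Since $Q\leq1$, a path with $q(\sigma)>2\kappa$ has
$\mu\{\tau:Q(\sigma,\tau)\geq\kappa\}\geq\kappa$. It therefore falls in $U$ with
conditional probability at most $(1-\kappa)^J\leq\eps^2/2$. Hence the mean of
$\mu(U)$, over both the environment and the samples, is at most $\eps^2$. By
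Markov's inequality, $\mu(U)\leq\eps$ with joint probability at least $1-\eps$. In
particular, with $\P$-probability at least $1-\eps$, some choice of
$\sigma^1,\dots,\sigma^J$ has $\mu(U)\leq\eps$.

If $\sigma\notin U$, then there is one $j$ with
$R_{I_\ell}(\sigma,\sigma^j)\geq Q(\sigma,\sigma^j)\geq\kappa$ for all $\ell$. An
interval containing no block meets at most two blocks, and so has fewer than
$4N/L\leq\eps N$ points. Thus any interval $I\subset\iv{1}{N}$ with
$|I|\geq\eps N$ contains some $I_\ell$, and
$R_I(\sigma,\sigma^j)\geq\kappa|I_\ell|/N\geq\delta$.
\end{proof}

\section{Reduction to a single block}\label{sec:single}

The average overlap of $\sigma$ with an independent sample, on the interval $I$, is
\[
\rho_I(\sigma)\coloneqq\sum_\tau R_I(\sigma,\tau)\mu(\tau).
\]

\begin{prop}\label{prop:single}
For every $L\geq1$, $\ell\in\iv{1}{L}$ and $\eta\in(0,1)$,
\[
\limsup_{N\to\infty}\E\,\mu\big(\rho_{I_\ell}\leq\eta\big)\leq2\eta^\theta.
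\]
\end{prop}

We prove this in Section~\ref{sec:shift}. The passage from single blocks to their
product uses the following inequality, which holds in every environment. All
denominators in it and in its proof are positive, because $\mu$ charges every path.

\begin{lemma}\label{lem:product}
We have $\big\langle q^{-1}\prod_{\ell=1}^L\rho_{I_\ell}^2\big\rangle\leq1$.
\end{lemma}

\begin{proof}
For $\ii=(i_1,\dots,i_L)\in I_1\times\dots\times I_L$, put
\[
u_\ii(\sigma)\coloneqq\prod_{\ell=1}^L\mu\{\tau:\tau_{i_\ell}=\sigma_{i_\ell}\},
\qquad
v_\ii(\sigma)\coloneqq\mu\{\tau:\tau_{i_\ell}=\sigma_{i_\ell}\text{ for all }\ell\}.
\]
Group the paths $\sigma$ according to the value $(x_1,\dots,x_L)$ of
$(\sigma_{i_1},\dots,\sigma_{i_L})$. The mass of each group cancels the factor
$1/v_\ii$, and so
\begin{equation}\label{eq:ratio}
\langle u_\ii/v_\ii\rangle\leq\sum_{x_1,\dots,x_L\in\Z^d}\
\prod_{\ell=1}^L\mu\{\tau:\tau_{i_\ell}=x_\ell\}=1.
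\end{equation}
Let $\avg$ denote the uniform average over $\ii$. Then
$\avg u_\ii=\prod_\ell\rho_{I_\ell}$ and $\avg v_\ii=q$. By Cauchy--Schwarz and
$u_\ii\leq1$,
\[
\frac1q\prod_{\ell=1}^L\rho_{I_\ell}^2=\frac{(\avg u_\ii)^2}{\avg v_\ii}
\leq\avg\frac{u_\ii^2}{v_\ii}\leq\avg\frac{u_\ii}{v_\ii}.
\]
Now apply $\langle\cdot\rangle$ and use \eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:product}]
If $q(\sigma)\leq\eta^{2L+1}$ and $\rho_{I_\ell}(\sigma)>\eta$ for all $\ell$, then
the function in Lemma~\ref{lem:product} exceeds $1/\eta$ at $\sigma$. By Markov's
inequality,
\[
\mu\big(q\leq\eta^{2L+1}\big)\leq\eta+\sum_{\ell=1}^L\mu\big(\rho_{I_\ell}\leq\eta\big).
\]
Take expectations, and use Proposition~\ref{prop:single} and $\eta\leq\eta^\theta$.
\end{proof}

\section{The energy of a block}\label{sec:energy}

This section contains our only use of Theorem~\ref{thm:A}.

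\begin{lemma}\label{lem:energy}
For every $L\geq1$, $\ell\in\iv{1}{L}$ and $c>p'_+(\beta)$,
\[
\lim_{N\to\infty}\E\,\mu\big(H_{I_\ell}>c|I_\ell|\big)=0.
\]
\end{lemma}

\begin{proof}
Choose $t>0$ with $\Delta\coloneqq ct-p(\beta+t)+p(\beta)>0$, and set
$u=\Delta/(10L)$. For $0\leq j\leq k\leq N$ and $x\in\Z^d$, the partition function
\[
Z^x_{j,k}(\gamma)\coloneqq E\exp\Big(\gamma\sum_{i=1}^{k-j}g(j+i,x+\sigma_i)\Big)
\]
has the same law as $Z_{k-j}(\gamma)$. Let $G_N$ be the event that
\begin{equation}\label{eq:good}
\big|\log Z^x_{j,k}(\gamma)-(k-j)p(\gamma)\big|\leq uN
\end{equation}
for all $0\leq j\leq k\leq N$, $\|x\|_\infty\leq N$ and
$\gamma\in\{\beta,\beta+t\}$. By \eqref{eq:limit}, we have
$\max_{m\leq N}|\E\log Z_m(\gamma)-mp(\gamma)|\leq uN/2$ for both values of
$\gamma$, once $N$ is large. Then \eqref{eq:conc} shows that each inequality
\eqref{eq:good} fails with probability at most $2\exp(-u^2N/(8(\beta+t)^2))$. There
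are polynomially many of them, so $\P(G_N)\to1$.

Write $I=I_\ell=\iv{a+1}{b}$ and $n=b-a$. The Markov property of the walk, at time
$b$ and then at time $a$, gives
\[
\langle\e^{tH_I}\rangle=\frac{E(\e^{\beta H_N+tH_I})}{Z_N(\beta)}
\leq\frac{Z^0_{0,a}(\beta)\cdot\max_xZ^x_{a,b}(\beta+t)\cdot
\max_xZ^x_{b,N}(\beta)}{Z^0_{0,N}(\beta)},
\]
where the maxima are over $\|x\|_\infty\leq N$. On $G_N$, the right side is at most
$\exp\big(n[p(\beta+t)-p(\beta)]+4uN\big)$. Since $\Delta n\geq5uN$ by
\eqref{eq:blocks}, on $G_N$ we obtain
\[
\mu(H_I>cn)\leq\e^{-ctn}\langle\e^{tH_I}\rangle\leq\e^{-\Delta n+4uN}\leq\e^{-uN}.
\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:single}}\label{sec:shift}

It remains to show that a path is unlikely to have both low energy and small
average overlap. The estimate is valid for every $N$ and does not use
\eqref{eq:hyp}.

\begin{lemma}\label{lem:shift}
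Let $I\subset\iv{1}{N}$ be an interval of size $n\geq1$, let $c\in\R$ and
$\eta\in(0,1)$, and set $s=\beta^{-1}\log(1/\eta)$. Then
\[
\E\,\mu\big(\rho_I\leq\eta,\ H_I\leq cn\big)\leq2\eta^{1-c/\beta}\,\e^{s^2/(2n)}.
\]
\end{lemma}

\begin{proof}
Only finitely many sites can be visited up to time $N$, so we may regard $g$ as a
finite-dimensional standard Gaussian vector. We write $\mu^g$ to display the
dependence on $g$. The quantities $\rho_I$ and $H_I$ always refer to the unshifted
environment.

Fix a deterministic path $\sigma\in\Sigma_N$, and define the deterministic vector
\[
h(i,x)\coloneqq\frac sn\,\one_{\{i\in I,\ x=\sigma_i\}},\qquad\text{so that}\quad
\|h\|_2^2=\frac{s^2}n,\quad g\cdot h=\frac{sH_I(\sigma)}n.
\]
Replacing $g$ by $g+h$ adds $sR_I(\sigma,\tau)$ to $H_N(\tau)$, for every path
$\tau$. This multiplies the unnormalized weight of $\tau$ by
$\eta^{-R_I(\sigma,\tau)}$. By convexity, $\eta^{-r}\leq1+r/\eta$ for $r\in[0,1]$,
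and therefore
\begin{equation}\label{eq:gain}
\mu^{g+h}(\sigma)
=\frac{\eta^{-1}\mu^g(\sigma)}{\sum_\tau\eta^{-R_I(\sigma,\tau)}\mu^g(\tau)}
\geq\frac{\mu^g(\sigma)}{\eta+\rho_I(\sigma)}.
\end{equation}
On the other hand, translating the variable in the Gaussian integral gives
\begin{equation}\label{eq:cost}
\E\,\mu^g(\sigma)
=\E\Big[\mu^{g+h}(\sigma)\,\e^{-g\cdot h-\|h\|_2^2/2}\Big]
=\e^{-s^2/(2n)}\,\E\Big[\mu^{g+h}(\sigma)\,\eta^{H_I(\sigma)/(\beta n)}\Big].
\end{equation}
Insert \eqref{eq:gain} into \eqref{eq:cost} and sum over $\sigma$. The left side
sums to $1$, so
\[
\E\bigg\langle\frac{\eta^{H_I/(\beta n)}}{\eta+\rho_I}\bigg\rangle\leq\e^{s^2/(2n)}.
\]
When $\rho_I\leq\eta$ and $H_I\leq cn$, the fraction is at least
$\eta^{c/\beta}/(2\eta)$. The claim follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:single}]
Let $c>p'_+(\beta)$. We have
\[
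\mu\big(\rho_{I_\ell}\leq\eta\big)\leq\mu\big(H_{I_\ell}>c|I_\ell|\big)
+\mu\big(\rho_{I_\ell}\leq\eta,\ H_{I_\ell}\leq c|I_\ell|\big).
\]
As $N\to\infty$, the number $s$ stays fixed while $|I_\ell|\to\infty$. Hence
Lemmas~\ref{lem:energy} and~\ref{lem:shift} give
$\limsup_N\E\,\mu(\rho_{I_\ell}\leq\eta)\leq2\eta^{1-c/\beta}$. Now let $c$
decrease to $p'_+(\beta)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
For $L=1$, Proposition~\ref{prop:single} is the polymer case of the conditional
overlap theorem of \cite{BC}, with the explicit rate $2\eta^\theta$. A good
quantitative bound in that theorem is the third of the open problems listed in
\cite[Sec.~1]{BC}.
\end{remark}

\end{document}
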